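\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\def\E{{\cal E}}
\def\Z{{\bf Z}}
\def\pa{\partial}
\def\vt{\vartheta}
\def\la{\lambda}
\def\pf{\noindent Proof.\quad}
\def\qed{\hfill$\square$\medskip}
\title{Pieri formula in the extended quadratic algebra\\ for hooks with two added boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We generalize the Pieri formula of Kirillov and Maeno in the extended quadratic algebra from a single column to every Young diagram with at most two boxes outside its first row and first column. The bound two is optimal. For a two-row shape $(p,q)$ we show that a nonnegative formula exists if and only if $q\le 3$. The positive result is new already in the Fomin--Kirillov algebra, where it implies that the nonnegativity conjecture holds for all Schur polynomials of degree at most $7$.
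\end{abstract}

\section{Introduction}

Fomin and Kirillov \cite{FK} realized the cohomology ring of the flag variety as the subalgebra generated by the Dunkl elements in a quadratic algebra $\E_n$. They conjectured that each Schubert polynomial in the Dunkl elements is a nonnegative combination of words in the generators $[i,j]$, $i<j$. Kirillov and Maeno \cite{KM} constructed an extension $\E_n\langle R\rangle[t]$ which models equivariant cohomology. Their main result \cite[Theorem 2.1]{KM} is a Pieri formula for the elementary symmetric polynomials in this extension.

Let $\kappa(\la)$ be the number of boxes of a partition $\la$ outside its first row and first column. The following is known about the Schur polynomials $s_\la$ in the Dunkl elements of $\E_n$:

1) they are nonnegative for rows and columns, by Postnikov \cite{Po};

2) they are nonnegative for $\kappa(\la)\le 1$, by M\'esz\'aros, Panova and Postnikov \cite{MPP};

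3) nonnegativity fails in $\E_8$ for $\la=(4,4)$, where $\kappa(\la)=3$, by a computer-assisted argument of Lee \cite{L2}.

Our objective is to find the exact bound on $\kappa(\la)$, and to do so in the extended algebra. In Theorem 2.1 we show that a formula of Pieri type exists in $\E_n\langle R\rangle[t]$ whenever $\kappa(\la)\le2$. The case of a column is the formula of \cite{KM}. In Theorem 2.2 we show, without a computer, that no such formula exists for $\la=(p,4)$, $p\ge4$. This settles all shapes with two rows or two columns. It also follows that Lee's example has the least possible degree and the least possible $n$ among Schur polynomials; its minimality was left open in \cite{L2}. We do not classify all shapes with $\kappa(\la)\ge3$, see Remark 5.1.

In Section 2 we determine the dependence on $t$ and on $R$ for an arbitrary polynomial in the Dunkl elements, and reduce Theorem 2.1 to words whose graphs are trees. The heat operator used there is a limiting form of the one studied by R\"osler \cite{Ro}. The treatment of shapes with a full row or column follows an idea of \cite{MPP}. In Section 3 we turn tree words into functions on polygons. We use the action of $\E_n$ along the extended Bruhat order, which comes from the theory of Chern classes of Schubert cells \cite{L1,FGX}. Section 4 contains the main positivity argument, and Section 5 the proof of optimality.

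\section{Pieri formula in the extended algebra}

Let $R=\Z[x_1,\ldots,x_n]$, let $s_{ij}$ exchange $x_i$ and $x_j$, and put $\pa_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$.

\begin{dfn}[\cite{FK,KM}]
The ring $\E_n$ has generators $[i,j]=-[j,i]$, $1\le i\ne j\le n$, and relations
\[ [i,j]^2=0,\quad [i,j][k,l]=[k,l][i,j],\quad [i,j][j,k]+[j,k][k,i]+[k,i][i,j]=0 \]
for distinct indices. The ring $\E_n\langle R\rangle[t]$ is obtained by adjoining $R$ and a central element $t$, subject to
\[ [i,j]\,g=s_{ij}(g)[i,j]+t\,\pa_{ij}(g),\qquad g\in R. \]
The Dunkl elements are $\vt_i=\sum_{j\ne i}[i,j]$ in $\E_n$ and $\theta_i=x_i+\vt_i$ in $\E_n\langle R\rangle[t]$. Each of the two families is commutative.
\end{dfn}

A {\it word} is a product of letters $[i,j]$ with $i<j$. Its letters are the edges of a graph on $\{1,\ldots,n\}$. Place a token $k$ at each position $k$, and read the word from left to right, each letter $[i,j]$ exchanging the tokens at $i$ and $j$. The word has {\it type} $\pi$ if position $k$ ends with the token $\pi(k)$. The algebra $\E_n$ is graded by length, by type, and by the partition of the graph into connected components. At $t=0$ the extended algebra is $R\otimes\E_n$, with $\omega x_k=x_{\pi(k)}\omega$ for $\omega$ of type $\pi$.

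Put $I=\{1,\ldots,m\}$, $J=\{m+1,\ldots,n\}$ and $l=n-m$. A word is {\it bipartite} if each of its letters $[i,j]$ has $i\in I$ and $j\in J$. For $T\subset J$ let
\[ H_T=\sum[i_1,j_1]\cdots[i_k,j_k], \]
summed over all orderings $(j_1,\ldots,j_k)$ of $T$ and all $i_1\le\cdots\le i_k$ in $I$. At $t=0$, the formula \cite[Theorem 2.1]{KM}, applied to $J$ and to $I\cup J$, reads
\begin{equation}\label{km}
\begin{split}
\prod_{j\in J}(1-y\theta_j)&=\sum_{T\subset J}y^{|T|}\prod_{j\in J\setminus T}(1-yx_j)\,H_T,\\
\prod_{k=1}^n(1-y\theta_k)&=\prod_{k=1}^n(1-yx_k).
\end{split}
\end{equation}
Setting $x=0$ gives Postnikov's formula $h_k(\vt_I)=e_k(-\vt_J)=\sum_{|T|=k}H_T$. Likewise $e_k(\vt_I)$ is a sum of bipartite words. Thus $s_\la(\vt_I)=s_{\la'}(-\vt_J)$ is an integer combination of bipartite words, and it vanishes unless $\la$ fits into $m$ rows and $l$ columns. The automorphism $[i,j]\mapsto[n+1-j,n+1-i]$ exchanges $(\la,m)$ with $(\la',l)$, so nonnegativity in $\E_n$ is invariant under conjugation.

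\begin{dfn}
We define operators on $R[t]$ by
\[ L=\sum_{i<j}\frac1{x_i-x_j}\Big(\frac{\pa}{\pa x_i}-\frac{\pa}{\pa x_j}-\pa_{ij}\Big),\qquad U=\exp(tL). \]
\end{dfn}

\begin{thm}[Pieri formula]
Suppose that $\kappa(\la)\le2$. For all $m\le n$ there are nonnegative integers $C_{a,\omega}$ such that
\[ s_\la(\theta_1,\ldots,\theta_m)=\sum_{a,\,\omega}C_{a,\omega}\,U(x^a)\,\omega \]
in $\E_n\langle R\rangle[t]$, where $x^a$ runs over monomials and $\omega$ over bipartite words. In particular, $s_\la(\vt_1,\ldots,\vt_m)$ is a sum of bipartite words in $\E_n$.
\end{thm}

\begin{thm}
Let $p\ge4$, $n=7$ and $t=0$. The coefficient of $x_4^{p-3}$ in $s_{(p,4)}(\theta_1,\theta_2,\theta_3)$ is not a nonnegative real combination of words, bipartite or not.
\end{thm}

The following corollary is proved in Section 5.

\begin{cor}
$(1)$ For $\la=(p,q)$ and for its conjugate, the conclusion of Theorem $2.1$ holds if and only if $q\le3$. It fails, already in $\E_n$ for suitable $m$ and $n$, whenever $\la_i-\la_{i+1}\ge4$ or $\la'_i-\la'_{i+1}\ge4$ for some $i\ge2$.

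$(2)$ If $|\la|\le7$ or $n\le7$, then $s_\la(\vt_1,\ldots,\vt_m)$ is a sum of bipartite words in $\E_n$. Neither $7$ can be replaced by $8$.
\end{cor}

We first remove the parameters $t$ and $x_i$ from the problem.

\begin{prop}
Let $f$ be any polynomial. If $f(\theta)=\sum g_\omega\,\omega$ at $t=0$, with $g_\omega\in R$, then $f(\theta)=\sum U(g_\omega)\,\omega$ in $\E_n\langle R\rangle[t]$.
\end{prop}
\pf The operators $Y_i=\sum_{j\ne i}\pa_{ij}$ commute, since the $\pa_{ij}$ satisfy the relations of $\E_n$. One checks directly that $[L,x_i]=Y_i$, and that $[Y_i,x_k]$ is a linear combination of transpositions. As $L$ commutes with permutations, the Jacobi identity shows that $[L,Y_i]$ commutes with every $x_k$. It kills $1$, so it is zero. Hence $Ux_i=(x_i+tY_i)U$, which also shows that $U$ has integer coefficients. Therefore
\[ \theta_i\cdot U(g)\omega=U(x_ig)\,\omega+\sum_{j\ne i}U(s_{ij}g)\,[i,j]\omega . \]
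So the map $g\omega\mapsto U(g)\omega$ intertwines left multiplication by $\theta_i$ at $t=0$ with left multiplication by $\theta_i$. Apply this to the element $1$. \qed

\begin{ex}{\rm
For $X_S=\prod_{s\in S}x_s$ we have $LX_S=-\sum_{\{i,j\}\subset S}X_{S\setminus\{i,j\}}$. Hence
\[ U(X_S)=\sum_{r\ge0}(-t)^r(2r-1)!!\,e_{|S|-2r}(x_s\mid s\in S). \]
Substituting this into the formula for $e_k(\theta_I)$ at $t=0$ produces the coefficients $(-t)^r(2r-1)!!\binom{m-k+2r}{2r}$ of \cite[Theorem 2.1]{KM}.}
\end{ex}

\begin{prop}
For each monomial $x^a\in R$ of degree $r$ there is a linear map $\E_{n+r}\to\E_n$ with the following properties. It sends every word to zero or to a subword. For every polynomial $f$, it sends $f(\vt_1,\ldots,\vt_n)\in\E_{n+r}$ to the coefficient of $x^a$ in $f(\theta_1,\ldots,\theta_n)|_{t=0}$.
\end{prop}
\pf The substitution $[i,N]\mapsto x_i$ defines a homomorphism from $\E_N$ to the extension of $\E_{N-1}$ at $t=0$, taken modulo all quadratic monomials in $x$. Let $d_k:\E_N\to\E_{N-1}$ be the coefficient of $x_k$. It kills a word unless $N$ occurs in exactly one letter and this letter moves the token $k$ to $N$. In that case it erases this letter.

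Write $x^a=x_{k_1}\cdots x_{k_r}$ and take the map $d_{k_1}\cdots d_{k_r}$, where $d_{k_s}$ erases the index $n+s$. Expand a monomial in $\vt_1,\ldots,\vt_n$. A word survives exactly when the following two conditions hold. First, each $n+s$ occurs once, in a letter $[i,n+s]$, and the preceding letters of $\E_n$ bring the token $k_s$ to $i$. Second, such letters with equal $k_s$ occur in decreasing order of $s$, because a token moved beyond $n$ never returns. Replacing $[i,n+s]$ by $x_i$ is therefore a bijection onto the terms of the same monomial in $\theta_1,\ldots,\theta_n$ which contribute to $x^a$. \qed

Let $B_1,\ldots,B_r$ be a partition of $\{1,\ldots,n\}$. Killing the letters which join different blocks is a homomorphism $\E_n\to\E_{B_1}\otimes\cdots\otimes\E_{B_r}$. It sends
\begin{equation}\label{cop}
s_\la(\vt_I)\longmapsto\sum c^\la_{\mu^1\ldots\mu^r}\;s_{\mu^1}(\vt_{I\cap B_1})\otimes\cdots\otimes s_{\mu^r}(\vt_{I\cap B_r}),
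\end{equation}
where the $c^\la_{\mu^1\ldots\mu^r}$ are Littlewood--Richardson coefficients.

\begin{lem}
Theorem $2.1$ holds for $\kappa(\la)\le1$. For $\kappa(\la)=2$ it follows from the statement:

$(*)$ for $m\ge3$, $l\ge4$ and every $n$-cycle $\pi$, the component of type $\pi$ of $s_{(l-1,3,1^{m-3})}(\vt_I)$ is a sum of bipartite words.
\end{lem}
\pf By Propositions 2.1 and 2.2 it is enough to treat $s_\la(\vt_I)$ for all $m$ and $n$. We use induction on $n$ and $|\la|$; note that $\mu\subset\la$ implies $\kappa(\mu)\le\kappa(\la)$. We may assume that $\la$ is nonempty and fits into the $m\times l$ rectangle.

If $\la$ has $m$ rows, then $s_\la(\vt_I)=e_m(\vt_I)s_{\la-(1^m)}(\vt_I)$, and the induction applies. The case $\la_1=l$ is conjugate to this one. So let $\la'_1<m$ and $\la_1<l$. The components with disconnected graph are sums of bipartite words by (\ref{cop}) and induction. A connected graph has at least $n-1$ edges, and
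\[ n-1\ge\la_1+\la_1'+1=|\la|-\kappa(\la)+2. \]
So the connected component vanishes unless $\kappa(\la)=2$ and equality holds. In that case the graphs are trees and the types are $n$-cycles. Up to conjugation, $\la=(l-1,3,1^{m-3})$. \qed

\section{Extended Bruhat representation}

Replace the tokens by distinct real numbers $z_1,\ldots,z_n$. A word is {\it admissible} at $z$ if each letter $[i,j]$ finds a smaller number at $i$ than at $j$. We say that the letter {\it compares} these two numbers. If $X$ is a combination of words of one type, let $X(z)$ be the sum of the coefficients of its admissible words. We write $\chi$ for the indicator of a condition.

The number $X(z)$ depends only on the class of $X$ in $\E_n$ (compare \cite{L1}). Indeed, $[i,j]^2$ is never admissible, and disjoint letters do not interact. Let $u,v,w$ stand at positions $i<j<k$. The remaining relations
\[ [i,j][j,k]=[j,k][i,k]+[i,k][i,j],\quad [j,k][i,j]=[i,k][j,k]+[i,j][i,k] \]
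become the identities
\begin{align*}
\chi(u<v,\ u<w)&=\chi(u<v<w)+\chi(u<w<v),\\
\chi(u<w,\ v<w)&=\chi(v<u<w)+\chi(u<v<w).
\end{align*}

\begin{lem}
Let $X\in\E_n$ be a combination of words of type $\pi$ whose graphs are forests. If $X(z)=0$ for all $z$, then $X=0$.
\end{lem}
\pf We use induction on $n$. The components of the forests are the cycles of $\pi$. As in \cite{FP}, the relations allow us to move the letters containing $n$ to the left. Thus $X=\sum\sigma X_\sigma$, where $\sigma=[i_1,n]\cdots[i_k,n]$ has distinct letters. Here $X_\sigma\in\E_{n-1}$ is a combination of forest words of one type, in which $i_1,\ldots,i_k$ lie in different components.

Suppose that $X_\sigma\ne0$, with $k$ minimal, and choose $z'$ with $X_\sigma(z')\ne0$. The numbers on different components can be translated independently. So we may assume that $z'_{i_1}>\cdots>z'_{i_k}>z'_n$, with no other number in this range. Let $z$ be the configuration which $\sigma$ takes to $z'$; then $\sigma$ is admissible at $z$. Any admissible $\sigma'$ in the sum lowers the number at position $n$ from $z_n$ to $z_{\pi(n)}$, so it is a subword of $\sigma$. By minimality, $X(z)=X_\sigma(z')\ne0$, a contradiction. \qed

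Arrange the numbers on circles according to the cycles of $\pi$, and call them {\it corners}. The {\it side} $k$ goes from $z_k$ to $z_{\pi(k)}$. A word of length $N$ with connected graph defines a surface in the usual way. For each position $k$, take a disc bounded by the side $k$ and by the path of the numbers held successively at $k$. Each letter gives a step in two of these paths, with opposite directions, and we glue along it. The result is a connected oriented surface of Euler characteristic $n-N$, bounded by the circles. The comparisons are arcs on it with disjoint interiors. For a tree the surface is a disc.

Now let $\pi$ be an $n$-cycle, $n\ge2$, and draw its circle as a convex {\it polygon} $P$. A side $i\in I$ is {\it rising}; it goes from $a_i$ to $b_i$. A side $j\in J$ is {\it falling}; it goes from $d_j$ to $c_j$. Bipartite words are admissible only on the set $K$ where
\[ a_i<b_i\quad(i\in I),\qquad c_j<d_j\quad(j\in J). \]
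All functions below are considered on $K$. For a symmetric function $f$ of degree $n-1$, let $f\langle P\rangle$ be the function of the component of type $\pi$ of $f(\vt_I)$.

\begin{dfn}
A pattern is a product of indicators $\chi(u<v)$ over a set of pairwise noncrossing chords $uv$ of $P$. We write $F\succeq G$ if $F-G$ is a sum of patterns.
\end{dfn}

Two rules follow at once. A function with values in $\Z_{\ge0}$ which depends only on the directions of a noncrossing set of chords is $\succeq0$. Also, suppose that a pattern cuts off smaller polygons and fixes the directions of their closing sides. Then its product with functions $\succeq0$ on these polygons is $\succeq0$.

\begin{lem}
We have $F\succeq0$ if and only if $F$ is the function of a sum of bipartite words of length $n-1$ and type $\pi$.
\end{lem}
\pf The function of such a word is a pattern, since its surface is a disc.

Conversely, a nonzero pattern and the inequalities of $K$ define a partial order on the corners. Its Hasse diagram is connected and noncrossing. If the diagram has a bounded face, then two vertices of this face are incomparable, since a cycle of a Hasse diagram cannot lie in a chain. Comparing them splits the pattern into two patterns, each with fewer linear extensions. So we may assume that the diagram is a tree.

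The ends of each side are then joined by a monotone path in the tree. Each edge lies on the paths of exactly two sides and is traversed in opposite directions. So one of these sides, $i$, is rising and the other, $j$, is falling. Assign the letter $[i,j]$ to the edge. These letters form the dual tree on the set of sides, so they can be ordered compatibly with all the paths. The resulting word has type $\pi$, and its comparisons are the edges of the Hasse diagram. \qed

A {\it piece} is either a polygon or a fixed point of the type. Put $w(Q)=u+v$ for a polygon, $w(Q)=v$ for a point of $I$, and $w(Q)=u$ for a point of $J$. The next lemma is a version of the hook formulas of \cite{MPP,FGX}.

\begin{lem}
Let a type have pieces $Q_1,\ldots,Q_r$, not all points, and let $p+q=r-1$ with $0\le p<l$ and $0\le q<m$. On the set where each piece satisfies its inequalities, the function of this component of $s_{(l-p,1^{m-1-q})}(\vt_I)$ is the coefficient of $u^pv^q$ in
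\[ w(Q_1)\cdots w(Q_r)/(u+v). \]
Outside this set the function is zero. In particular, $s_{(l,1^{m-1})}\langle P\rangle=1$.
\end{lem}
\pf Let $r=1$. Only one hook of size $n-1$ fits into the rectangle, so
\[ \sum_{i\in I}\vt_i^{n-1}=(-1)^{m-1}s_{(l,1^{m-1})}(\vt_I). \]
The expansion of $\vt_i^{n-1}$ has exactly one term of type $\pi$, and its factor $[i,k]$ compares the two ends of the side $k$. For $k>i$ this side must fall. For $k<i$ it must rise, and the factor carries a minus sign. So only $i=m$ contributes on $K$, and it contributes $(-1)^{m-1}$.

For general $r$, put $F_Q=\sum_\la s_\la\langle Q\rangle s_\la$ for a polygon and $F_Q=1$ for a point. By (\ref{cop}), we need the coefficient of a hook in $\prod F_{Q_s}$. There is a ring homomorphism which kills the Schur functions of non-hook shapes and sends $s_{(a,1^{b-1})}$ to $(u+v)u^{-a}v^{-b}$, see \cite[I.3, Example 23]{Mac}. It sends $F_Q$ to $w(Q)u^{-|Q\cap J|}v^{-|Q\cap I|}$, and the lemma follows. \qed

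\section{Positivity for polygons}

By Lemmas 3.1 and 3.2, the statement $(*)$ is equivalent to
\[ s_{(l-1,3,1^{m-3})}\langle P\rangle\succeq0 . \]
In an inequality between corners, the sign $\le$ allows them to be the same corner, and the sign $<$ does not.

Let $e=(i,j)\in I\times J$, and suppose that a word of type $\pi$ ends with $[i,j]$. The type of the preceding letters has two pieces. The piece $P_1(e)$ is the arc from $c_j$ to $a_i$, closed by a rising side from $a_i$ to $c_j$. The piece $P_2(e)$ is the arc from $b_i$ to $d_j$, closed by a falling side. Either piece may be a point. Put
\[ \xi_e=\chi(a_i<c_j<b_i\le d_j),\qquad \eta_e=\chi(a_i\le c_j<b_i<d_j), \]
and let $N_\xi(P)=\sum_e\xi_e$ and $N_\eta(P)=\sum_e\eta_e$. Both sums are zero for a bigon, and we set them equal to zero for a point.

\begin{lem}
If $l\ge2$, then $N_\xi=(s_{(l-1,1^{m-1})}h_1)\langle P\rangle\succeq1$. If $m\ge2$, then $N_\eta=(s_{(l,1^{m-2})}h_1)\langle P\rangle\succeq1$, and
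\begin{equation}\label{first}
N_\eta=\sum_{i,j}\chi(c_j<a_i<d_j\le b_i).
\end{equation}
\end{lem}
\pf To obtain the two equalities, take the last letter from $h_1(\vt_I)=\sum[i,j]$ and apply Lemma 3.3 to the preceding letters. Taking the first letter from $h_1(\vt_I)$ instead gives (\ref{first}). Inside the rectangle, each of the two products equals $s_{(l,1^{m-1})}$ plus at most one Schur function with $\kappa=1$. So the inequalities follow from Lemmas 2.1, 3.2 and 3.3. \qed

Call $e$ and $e'$ {\it parallel}, and write $e\parallel e'$, if they involve four distinct sides and both sides of $e'$ lie in the same piece of $e$. For $i\in I$ and distinct $j,k\in J$ such that $i,j,k$ occur in this cyclic order, put
\begin{multline*}
\tau_{ijk}=\chi(a_i\le c_k<c_j<b_i\le d_j)\,\chi(c_j\le d_k)\\
\times\begin{cases}\chi(b_i<d_j)+\chi(c_j<d_k)&\mbox{if }c_k\ne a_i,\\ 1&\mbox{if }c_k=a_i.\end{cases}
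\end{multline*}
For $m\ge2$ and $l\ge3$ define
\begin{equation}\label{phi}
\Phi(P)=\sum_{e\parallel e'}\xi_e\eta_{e'}+\sum_{i,j,k}\tau_{ijk}-N_\xi-N_\eta+1,
\end{equation}
where the first sum runs over ordered pairs.

\begin{lem}
We have $\Phi(P)=s_{(l-1,3,1^{m-3})}\langle P\rangle$ for $m\ge3$ and $l\ge4$, and $\Phi(P)=0$ for $m=2$.
\end{lem}
\pf We compute $(s_{(l-1,1^{m-2})}h_2)\langle P\rangle$ by taking the last two letters from $h_2(\vt_I)$. They must leave three pieces. So they form either an unordered parallel pair, or a product $[i,k][i,j]$ with $i,j,k$ in cyclic order. Lemma 3.3 with $p=q=1$ gives $\xi_e\eta_{e'}+\eta_e\xi_{e'}$ in the first case and $\tau_{ijk}$ in the second. Thus we get the first two sums in (\ref{phi}).

Inside the rectangle, the classical Pieri rule gives
\begin{align*}
s_{(l-1,1^{m-2})}h_2&=s_{(l,1^{m-1})}+s_{(l-1,2,1^{m-2})}+s_{(l,2,1^{m-3})}+s_{(l-1,3,1^{m-3})},\\
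s_{(l-1,1^{m-1})}h_1&=s_{(l,1^{m-1})}+s_{(l-1,2,1^{m-2})},\\
s_{(l,1^{m-2})}h_1&=s_{(l,1^{m-1})}+s_{(l,2,1^{m-3})},
\end{align*}
where the terms containing $1^{m-3}$ are absent for $m=2$. Now use Lemmas 3.3 and 4.1. \qed

\begin{lem}
Let $m,l\ge3$. Suppose that $P$ has two consecutive rising sides, $i_1$ from $a$ to $\alpha$ and $i_2$ from $\alpha$ to $b$. Let $P'$ be obtained by merging them into one side $i$. Then $\Phi(P)\succeq\Phi(P')$.
\end{lem}
\pf For a falling side $j$ put
\begin{align*}
\xi_j^*&=\xi_{i_1j}+\xi_{i_2j}-\xi_{ij}=\chi(a<c_j<\alpha<d_j<b),\\
\eta_j^*&=\eta_{i_1j}+\eta_{i_2j}-\eta_{ij}=\chi(a\le c_j<\alpha<d_j\le b).
\end{align*}
Let $Q_j$ be the arc from $c_j$ to $a$, and $Q_j'$ the arc from $b$ to $d_j$, each closed by a rising side. Let $N_\xi^+$ be $1$ for a bigon and $N_\xi$ otherwise. We claim that
\begin{equation}\label{inc}
\begin{split}
\Phi(P)-\Phi(P')=\sum_j\Big\{&\xi_j^*\big(N_\eta(Q_j)+N_\eta(Q_j')-1\big)\\
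&+\eta_j^*\big(N^+_\xi(Q_j)+N^+_\xi(Q_j')-1\big)\Big\}.
\end{split}
\end{equation}

The terms of (\ref{phi}) which involve none of $i,i_1,i_2$ cancel. The two terms $-1$ in (\ref{inc}) come from $N_\xi$ and $N_\eta$. The parallel pairs with exactly one member involving $i$, $i_1$ or $i_2$ give those terms of (\ref{inc}) which do not involve the closing sides.

It remains to consider falling sides $j,k$ with $i,j,k$ in cyclic order. We must subtract $\tau_{ijk}$ from the sum of $\tau_{i_2jk}$, $\tau_{i_1jk}$ and the contribution of the parallel pair $(i_2,j),(i_1,k)$. All four vanish unless $c_k<c_j$. The last three are supported, respectively, in the following ranges.
\begin{itemize}
\item $\alpha<c_k$. Here $\tau_{i_2jk}=\tau_{ijk}$.
\item $c_j<\alpha$. The difference is $\chi(a\le c_k<c_j<\alpha<d_j)\chi(c_j\le d_k)$ multiplied by
\[ \chi(d_j\le b)+\chi(d_j<b)\chi(c_j<d_k)\ \mbox{ if }c_k\ne a,\qquad \chi(d_j<b)\ \mbox{ if }c_k=a. \]
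This is the contribution to (\ref{inc}) of the pair formed by the closing side of $Q_j$ and by $k$.
\item $c_k<\alpha<c_j$. Put $\rho=\chi(a\le c_k<\alpha<d_k)\chi(\alpha<c_j<b\le d_j)$. The parallel pair contributes
\[ \rho\,\big(1+\chi(a<c_k)\chi(b<d_j)\big). \]
If $c_j<d_k$, this equals $\tau_{ijk}$. If $d_k<c_j$, then $\tau_{ijk}=0$. If $d_k=c_j$, the difference is $\rho\,\chi(a<c_k)$. In each case we get the contribution to (\ref{inc}) of the pair formed by the closing side of $Q_k'$ and by $j$.
\end{itemize}
When $Q_j$ or $Q_k'$ is a bigon, these differences supply the extra $1$ in $N_\xi^+$; here we use that $P'$ is not a triangle. This proves (\ref{inc}).

The pattern $\eta_j^*$ cuts off $Q_j$ and $Q_j'$. If neither is a point, then $\xi_j^*=\eta_j^*$, and each of the two polygons satisfies $N_\eta+N_\xi^+\succeq1$ by Lemma 4.1. If one of them is a point, then $\xi_j^*=0$. The other then has $l-1\ge2$ falling sides, so it satisfies $N_\xi\succeq1$. Hence every summand in (\ref{inc}) is $\succeq0$. \qed

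\begin{lem}
Let $m\ge2$ and $l\ge3$. If no two rising sides of $P$ are consecutive, then $\Phi(P)\succeq0$.
\end{lem}
\pf Number the rising sides cyclically by $i\in\Z/m\Z$. The falling sides between $b_i$ and $a_{i+1}$ form the $i$-th {\it run}. Let $b_i'$ be the corner following $b_i$, so that $a_{i+1}\le b_i'$. Put $E_i=\chi(a_i<b_i')$, and let $P^i$ be $P$ with the corner $b_i$ deleted.

For $e=(i,j)$ put
\[ \Psi_e=\xi_e\sum_{e'\parallel e}\eta_{e'}+\sum_k\tau_{ijk}-\xi_e . \]
Then $\Phi=\sum_e\Psi_e-(N_\eta(P)-1)$. The terms of $\xi_eN_\eta(P_1(e))$ which avoid the closing side occur in the first sum of $\Psi_e$. The others occur in the $\tau_{ijk}$. Hence
\[ \Psi_e\succeq\xi_e\big(N_\eta(P_1(e))-1\big). \]
By Lemma 4.1, this is $\succeq0$ if $P_1(e)$ has at least two rising sides. If $P_1(e)$ is a polygon with only one rising side, then the side $k$ following $j$ is falling, and $d_j\ne b_i$ because $m\ge2$. So $\tau_{ijk}=\xi_e$, and again $\Psi_e\succeq0$. If $P_1(e)$ is a point, then $\Psi_e=0$.

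When $j$ is the first side of the $i$-th run, we have $\xi_e=E_i$ and $P_1(e)=P^i$. Keeping only these pairs, we obtain
\begin{equation}\label{ears}
\Phi(P)\succeq\sum_iE_i\big(N_\eta(P^i)-1\big)-\big(N_\eta(P)-1\big).
\end{equation}

We evaluate $N_\eta$ by (\ref{first}). The terms with $j$ in the $i$-th run add up to $\chi(a_{i+1}<a_i)$. Those with $j$ in the $(i-1)$-th run vanish. Thus
\[ N_\eta(P)=D+G,\qquad D=\sum_i\chi(a_{i+1}<a_i), \]
where $G$ is the sum of the remaining terms. In the same way $N_\eta(P^s)=D+G_s$ on the set $E_s=1$. This remains true if the $s$-th run becomes empty, since then $a_s<a_{s+1}$. Here $G_s$ is a sum of patterns on $P^s$, and it contains every term of $G$ which involves neither the side $s$ nor the $s$-th run. The right-hand side of (\ref{ears}) is now
\[ \Big(\sum_iE_i-1\Big)(D-1)+\Big(\sum_sE_sG_s-G\Big). \]

The cyclic sequence $(a_i)$ has an ascent and a descent, and $a_i<a_{i+1}$ implies $E_i=1$. So the first product is nonnegative. It depends only on the chords $a_ia_{i+1}$ and $a_ib_i'$, which do not cross. Hence it is $\succeq0$.

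Let $g=\chi(c_j<a_i<d_j\le b_i)$ be a term of $G$, with $j$ in the $r$-th run and $r\ne i,i-1$. It occurs in $G_s$ for $s=r+1,\ldots,i-1$. If $g=1$, then $a_{r+1}\le c_j<a_i$, so $a_s<a_{s+1}$ for one of these $s$. Therefore
\[ g\cdot(E_{r+1}+\cdots+E_{i-1}-1)\ge0 . \]
The chords $a_sb_s'$ appearing here lie in the arc from $c_j$ to $a_i$, so they cross no chord of $g$. Hence this function is $\succeq0$. Summing over $g$ gives $\sum_sE_sG_s\succeq G$. \qed

\noindent Proof of Theorem 2.1.\quad Apply Lemma 4.3 until either $m=2$ or no two rising sides are consecutive. Lemmas 4.2 and 4.4 then give $s_{(l-1,3,1^{m-3})}\langle P\rangle\succeq0$. This proves $(*)$, and Lemma 2.1 completes the proof. \qed

\section{Optimality}

Proof of Theorem 2.2.\quad Let $I=\{1,2,3\}$, $J=\{4,5,6,7\}$ and
\[ \pi=(1\;5\;4)(2\;6\;3\;7). \]
(The certificate of \cite{L2} is supported on a similar type, with one more falling side.) Let $X$ be the component of type $\pi$ of the coefficient of $x_4^{p-3}$. It has length $7$. We have $d_j=z_j$ and $(c_4,c_5,c_6,c_7)=(z_1,z_4,z_3,z_2)$.

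{\it The function of $X$.} Let $W_1$ and $W_2$ be the functions of the components of type $\pi$ of $\sum_jH_JH_{J\setminus j}$ and $\sum_jH_{J\setminus j}H_J$. Let $A$ and $B$ be the functions of the summands $H_JH_{J\setminus5}$ and $H_{J\setminus4}H_J$. Expand $\sum_\la s_\la(y_1,y_2)s_\la(\theta_I)$ by the Cauchy identity and (\ref{km}). Move all $x_k$ to the left, and then set $x_k=0$ for $k\ne4$. The part of length $7$ and type $\pi$ has the function
\[ (y_1y_2)^3\,\frac{W_1y_1+W_2y_2-(A+B)x_4y_1y_2}{(1-x_4y_1)(1-x_4y_2)} . \]
Symmetry in $y_1,y_2$ gives $W_1=W_2$. Taking the coefficient of $x_4^{p-3}s_{(p,4)}(y_1,y_2)$, we find
\[ X(z)=(W_1-A)-B . \]

An admissible word of $H_TH_{T'}$ is determined by the distinct numbers $\mu_j$, $c_j\le\mu_j\le d_j$, which stand at the positions $j\in J$ between the two factors. Indeed, in the first factor, a number $\mu_j$ at position $i$ must be exchanged for $d_j$. In the second factor, a number $c_j$ at position $i$ must be exchanged for $\mu_j$. The word has type $\pi$ if and only if these moves lead from $z_1,z_2,z_3$ to $z_5,z_6,z_7$, respectively.

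For $W_1-A$ we need $\mu_j=c_j$ for one $j\in\{4,6,7\}$, and for $B$ we need $\mu_4=d_4$. In both cases the other three $\mu_j$ lie strictly inside their sides. The table lists all candidates for five orderings of the $z_k$. An ordering is written by its indices in increasing order, and a candidate by the indices of $\mu_4\mu_5\mu_6\mu_7$.
\[ \begin{array}{c|c|l|l|c}
 & \mbox{ordering} & W_1-A & B & X\\ \hline
O_0&2134756&1743,\ 1753,\ 1754,\ 3742,\ {\bf 3752}&4751,\ 4753&1\\
O_1&2136475&6734,\ {\bf 6731}&\mbox{none}&1\\
O_2&1236475&2734,\ 2736,\ 6734&\mbox{none}&0\\
O_3&2316475&6712,\ 6734,\ {\bf 6731}&4713,\ {\bf 4716}&0\\
O_4&2136457&\mbox{none}&\mbox{none}&0
\end{array} \]
The bold candidates have type $\pi$. For each of the others, the moves starting from $z_1$ end at $z_6$ or $z_7$.

{\it The contradiction.} Suppose that $X$ is a combination of words with positive coefficients. We may assume that they all have length $7$ and type $\pi$. Let $\omega$ be one of them which is admissible at $O_1$. It is not admissible at $O_2$, $O_3$ or $O_4$, and each of these differs from $O_1$ by one adjacent transposition. So $\omega$ makes the comparisons
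\[ z_2<z_1,\qquad z_1<z_3,\qquad z_7<z_5 . \]
In particular its graph is connected, and its surface is an annulus.

The arcs $z_1z_2$ and $z_1z_3$ cut the annulus into two discs. The corners $z_6$ and $z_7$ lie in different discs, while $z_4$ and $z_5$ lie in the same one. Because of the arc $z_7z_5$, this is the disc of $z_7$. Hence $z_6$ is compared only with $z_1,z_2,z_3$, which are smaller than $z_6$ in $O_1$. So $\omega$ stays admissible when $z_6$ is moved to the top. That is, $\omega$ is admissible at $O_0$.

Now reverse the ordering and exchange $z_1,z_2,z_3$ with $z_5,z_6,z_7$. This corresponds to reading words backwards and relabelling $J$. It exchanges $W_1$ with $W_2$ and $A$ with $B$, so it preserves the function of $X$. It fixes $O_0$ and takes $O_1$ to $O_1'=1342756$. By the mirror argument, every word in our expression which is admissible at $O_1'$ is admissible at $O_0$. No such word is admissible at $O_1$, since $z_1<z_2$ in $O_1'$. Therefore
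\[ 1=X(O_0)\ge X(O_1)+X(O_1')=2, \]
which is absurd. \qed

\noindent Proof of Corollary 2.1.\quad (1) Call $\la$ good if $s_\la(\vt_I)$ is a nonnegative combination of words for all $m$ and $n$. By Theorem 2.2 and Proposition 2.2, the shape $(p,4)$ is not good.

If $\la$ is good, then so is $\la$ with its first column removed. To see this, apply (\ref{cop}) with two blocks, the second consisting of $\la_1'$ elements of $I$ and one element of $J$. In the second factor, take the component of length $\la_1'$ whose type is a fixed full cycle, and evaluate it at a point of $K$. This operation preserves nonnegativity. By Lemma 3.3 it produces the skew Schur function $s_{\la/(1^{\la_1'})}$, as required. By conjugation we may also remove the first row.

If $\la_i-\la_{i+1}\ge4$ with $i\ge2$, these operations lead from $\la$ to a shape $(p,4)$. So neither $\la$ nor $\la'$ is good. On the other hand, $\kappa((p,q))\le2$ for $q\le3$, and Theorem 2.1 applies.

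(2) If $|\la|\le7$, then $\kappa(\la)\le2$. For $n\le7$, repeat the induction of Lemma 2.1. The only case not settled by the induction is $\la_1'<m$ and $\la_1<l$. In that case $\kappa(\la)\le2$, because $m+l\le7$, and Theorem 2.1 applies. Finally, the shape $(4,4)$ fails in $\E_8$, by \cite{L2} or by Theorem 2.2 and Proposition 2.2. \qed

\begin{rem}{\rm
The proof of Theorem 2.1 gives a finite procedure for computing the $C_{a,\omega}$, but not a closed formula. Theorem 2.2 shows that the bound on $\kappa(\la)$ is the best possible; it does not show that every shape with $\kappa(\la)\ge3$ fails. The smallest shape left undecided here is $(3,3,2)$.}
\end{rem}

\end{document}
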